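# Method of Asymptotics beyond All Orders and Universality of Separatrix Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** For symplectic discretizations of $y''=f(y)$ with meromorphic $f$, the method of asymptotics beyond all orders (ABAO) is justified under one condition: regular variation of the separatrix at its nearest complex singularities. Any finite number of singularities is allowed, and they need not be algebraic. Each contributes to the splitting with a constant that depends only on its index. We verify the condition, and prove that the constants are nonzero, for all rational potentials, for a class of transcendental entire forces, and for the saturable force. We also classify the scaling limits of entire forces.

Mathematics Subject Classification: 34C37, 37C29, 39A45, 70K44

## 1. Introduction

Lazutkin's inner equation [1] has led to proofs of exponentially small splitting for the standard map [2], the Hénon map [3, 4] and perturbed McMillan maps [5]. Ajisaka and Tasaki [6] asked which maps

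$$y_{n+1}-y_n=\sigma p_n,\qquad p_{n+1}-p_n=\sigma f(y_{n+1})\tag{1}$$

can be treated in this way as $\sigma\to0$. Under their assumptions, a polynomial $f$ must be quadratic or cubic. They also found that the coefficient of the linearized inner equation must behave like $n_1(n_1+1)/z^2$, with $n_1$ a natural number.

Baldomá and Martín [7] later solved the inner equations of polynomials and trigonometric polynomials of any degree. Gelfreich and Simó [8] found numerically a splitting law for polynomials, which oscillates when several singularities compete. A recent preprint of Baldomá, Gil-Rams and Martín [9] treats the splitting for generalized standard maps. We have seen only excerpts of [9], so we claim no priority for polynomial or trigonometric $f$.

We prove a single asymptotic formula in which $n_1$ is replaced by a real index $\nu\ge0$. It goes beyond the polynomial and trigonometric classes in three ways:

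- It covers forces with poles, with several singularities of different types.
- It covers entire forces such as $y+1-e^{y^2}$, whose inner scale is not a power of $\sigma$.
- It covers the saturable force, for which the oscillation was predicted by formal and numerical arguments in [10].

## 2. ABAO analysis

Let $f$ be meromorphic in $\mathbb C$ and real on $\mathbb R$. Let $y_0(t)$, $t\in\mathbb R$, be a nonconstant real solution of $y''=f(y)$ which avoids the poles, and put $p_0=y_0'$. Assume that $y_0\to y_-$ as $t\to-\infty$, where $f(y_-)=0$ and $f'(y_-)=\lambda^2$, $\lambda>0$. Assume also that $y_0(-t)=\iota y_0(t)$ with $\iota=\pm1$. Every homoclinic loop has $\iota=1$ after a time shift, while $\iota=-1$ describes a heteroclinic orbit of an odd $f$.

In some half-plane $\operatorname{Re}t\le-T$, $y_0$ is a convergent power series in $e^{\lambda t}$. It is not entire, since it would then be $2\pi i/\lambda$-periodic and bounded. Let $|\operatorname{Im}t|<\tau$ be its maximal strip of holomorphy. Our condition is the following.

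**RV:** The line $\operatorname{Im}t=\tau$ carries finitely many singularities $t_j=a_j+i\tau$, $a_1<\dots<a_m$. Near each of them $y_0$ extends to a sector $|\arg i(t-t_j)|<\pi/2+\theta_0$, $\theta_0>0$. As $t\to t_j$ in this sector,

$$(t-t_j)\frac{p_0'}{p_0}\to-\nu_j,\qquad (t-t_j)\frac{p_0''}{p_0'}\to-\nu_j-1,\qquad \nu_j\ge0 .$$

Multiplying the two limits gives $(t-t_j)^2f'(y_0)\to\nu_j(\nu_j+1)$. This corresponds to the restriction of [6], without integrality.

Define $h$ by $\sigma=(2/\lambda)\sinh(\lambda h/2)$. The unstable manifold of (1) is parametrized by a solution $y^u$ of

$$\delta^2y(t)\equiv y(t+h)-2y(t)+y(t-h)=\sigma^2f(y(t))\tag{2}$$

with $y^u-y_-\sim\mathrm{const}\cdot e^{\lambda t}$ at $-\infty$. The stable one is parametrized by $y^s(t)=\iota y^u(-t)$. The time origin is chosen so that $y^u\to y_0$ as $\sigma\to0$ and $y^u(nh)=y^s(nh)$ for all integers $n$; Sec. 5 shows that this is possible. The homoclinic invariant of this symmetric orbit is

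$$\omega=W[(y^u)',(y^s)'](0),\qquad W[a,b](t)=\frac{a(t)b(t+h)-a(t+h)b(t)}{\sigma}.$$

It is the area spanned by the two tangent vectors in the $(y,p)$ plane. The intersection is transversal exactly when $\omega\ne0$.

**Theorem.** *Under RV, as $\sigma\to0$,*

$$\omega=4\pi\sum_{j=1}^m\bigl(\Theta(\nu_j)+o(1)\bigr)M_j(\sigma)\,e^{2\pi it_j/\sigma},\qquad M_j(\sigma)=i\,(p_0p_0')(t_j-i\sigma).\tag{3}$$

*The number $\Theta(\nu)$ is real and depends only on $\nu$. It is nonzero if $0\le\nu\le1$ or $\nu=(N+1)/(N-1)$, $N=2,3,\dots$. Moreover $\Theta(0)=2\pi$ and $|\Theta(1)|=\omega_0/4$, where $\omega_0=1118.8277\ldots$ is Lazutkin's constant.*

The proof has four steps.

1. Interpolate between the unstable and stable solutions by a chain $Y_0,\dots,Y_m$ of solutions of (2). Consecutive members pass on opposite sides of one singularity (Sec. 3).
2. Show that $Y_j-Y_{j-1}$ is exponentially small (Sec. 3).
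3. Identify the limits of $Y_{j-1}$ and $Y_j$ near $t_j$ by compactness and uniqueness, so that no rate is needed in RV (Sec. 4).
4. Carry one Fourier coefficient of a Wronskian from $t_j$ towards the real axis, following Lazutkin's idea [1, 2] (Sec. 5).

## 3. Outer solutions

Fix a small $\theta\in(0,\theta_0)$ and put $k=\tan\theta$. For large $K$ and small $Kh$, define

$$\Lambda_j^\pm=\{t:\ |\operatorname{Im}t|\le\tau-Kh\pm k(\operatorname{Re}t-a_j)\},$$

$$D_0=\Lambda_1^-,\qquad D_j=\Lambda_j^+\cap\Lambda_{j+1}^-\quad(0<j<m),\qquad D_m=\Lambda_m^+=-D_0 .$$

These sets are convex, and $R_j=D_{j-1}\cap D_j$ is a rhombus with top vertex $t_j-iKh$. We take $\theta$ so small that $k\max|a_j|<\tau/4$ and that, even with $Kh=0$, $y_0$ is holomorphic on each $D_j$ apart from the points $t_l,\bar t_l$. In this section the constants $c,C$ are independent of $h$ and $K$.

Let $\rho(t)$ be the minimum of $1$ and the distance from $t$ to these singularities. Choose a positive weight $Q$ which equals $|p_0'|$ near them, equals $1$ far from them, and satisfies $|\nabla\log Q|\le C/\rho$. Put

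$$Q_0=Q\min(1,e^{2\lambda\operatorname{Re}t}),\qquad \mu=\exp\Bigl(-\frac{3\pi}{2h}\bigl(\tau-Kh-|\operatorname{Im}t|\bigr)\Bigr),\qquad V=f'(y_0).$$

Condition RV also controls $f$. Write $\nu=\nu_j$ and let $s=t-t_j\to0$. For $\xi$ near $1$,

$$\frac{p_0'(t_j+s\xi)}{p_0'(t)}\to\xi^{-\nu-1},\qquad \zeta\equiv\frac{y_0(t)-y_0(t_j+s\xi)}{s\,p_0(t)}\to\int_\xi^1\eta^{-\nu}d\eta .$$

Invert the second relation and use $f(y_0)=p_0'$. Uniformly for small $|\zeta|$, this gives

$$\frac{f\bigl(y_0(t)-sp_0(t)\zeta\bigr)}{p_0'(t)}\to H_\nu(\zeta)\equiv\bigl(1+(\nu-1)\zeta\bigr)^{\frac{\nu+1}{\nu-1}},\qquad H_1(\zeta)\equiv e^{2\zeta}.\tag{4}$$

Near the singularities $\rho Q\le C|p_0|$. Cauchy's inequalities therefore give, on all our domains,

$$|f^{(n)}(y_0+w)|\le CQ\,(\rho^2Q)^{-n}\qquad(n=0,1,2;\ \ |w|\le c\rho^2Q).\tag{5}$$

We next turn (2) into a perturbed differential equation by a form of the Abel–Plana formula. Contour-integral inverses of difference operators are also used in [2, 11]. Let $\kappa(s)=s/(e^{2\pi s}-1)$. For a rhombus $D$ with top vertex $b$, set

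$$J_Dg(t)=\int_0^{(b-t)/ih}\kappa(s)g(t+ihs)\,ds+\int_0^{(t-\bar b)/ih}\kappa(s)g(t-ihs)\,ds .$$

For $D_0$ and $D_m$, the points $t\pm ihs$ run to infinity parallel to the upper and lower sides.

All these paths lie in the cone $|\arg s|\le\pi/2-\theta$, where $|\kappa(s)|\le Ce^{-(7\pi/4)\operatorname{Re}s}$. Since $\rho\ge cKh$, the weights $Q,Q_0,\rho$ change by a factor at most $e^{C|s|/K}$ between $t$ and $t\pm ihs$. Hence, for large $K$, $J_D$ is uniformly bounded in the sup norms with weight $Q$ or $Q_0$. The same holds after multiplying the weight by $\rho^{-2}$, by $\mu$, or by both.

**Lemma 1.** *If $X''=g$ is bounded and holomorphic in $D$, then $\delta^2(X-h^2J_Dg)=h^2g$.*

*Proof.* Put $k_\pm(\xi)=(e^{\mp2\pi i\xi/h}-1)^{-1}$. Then

$$-h^2J_Dg(t)=\int_t^b(w-t)g(w)k_+(w-t)\,dw+\int_t^{\bar b}(w-t)g(w)k_-(w-t)\,dw .$$

Apply $\delta^2$ to either integral. Since $k_\pm$ is $h$-periodic, the three integrands sum to zero. Their common endpoint may therefore be moved to $t\pm i0$. Including the half-residue at $t$, we obtain

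$$\mathrm{p.v.}\int_{-h}^h(h-|r|)\,g(t+r)k_\pm(r)\,dr+\tfrac12h^2g(t).$$

Add the two results, and use $k_++k_-=-1$ and $\delta^2X=\int_{-h}^h(h-|r|)g(t+r)\,dr$. *Q.E.D.*

**Lemma 2.** *On a bounded $D_j$ or on $R_j$, suppose that $v''-Vv=g$, that $|v(0)|,|v'(0)|\le1$, and that $|g|\le\rho^{-2}Qe^{\gamma|\operatorname{Im}t|}$ with $\gamma\ge0$. Then $|v|\le CQe^{\gamma|\operatorname{Im}t|}$, with $C$ independent of $\gamma$. On $D_0$ there is a linear solution operator taking $|g|\le\rho^{-2}Q_0$ to $|v|\le CQ_0$.*

*Proof.* Integrate along the real axis and then vertically. The exponential factor is nondecreasing on this path, so it can be taken out. Gronwall's inequality applies up to a fixed small distance from the singularities.

Near $t_j$, suppose that a holomorphic $\phi$ satisfies $(t-t_j)\phi'/\phi\to-\alpha<-1$. For $s$ vertically below $t$ we have

$$\rho(s)\ge c\bigl(\rho(t)+|s-t|\bigr),\qquad |\phi(s)|\le C|\phi(t)|\bigl(\rho(t)/\rho(s)\bigr)^{(1+\alpha)/2}.$$

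Thus $1+\int|\phi||ds|\le C\rho(t)|\phi(t)|$ on the last part of the path. Now integrate $(p_0^2(v/p_0)')'=p_0g$ twice. Use this bound first with $\phi=p_0p_0'/(t-t_j)^2$, $\alpha=2\nu_j+3$, and then with $\phi=p_0'/((t-t_j)p_0)$, $\alpha=2$. The result is $|v|\le CQ$.

On $D_0$, start in $\operatorname{Re}t\le-T$. There the operator $g\mapsto\int_0^\infty\lambda^{-1}\sinh(\lambda r)g(t-r)\,dr$ inverts $\partial_t^2-\lambda^2$ and is bounded for the weight $e^{2\lambda\operatorname{Re}t}$. For large $T$, $V-\lambda^2$ is small and a Neumann series gives $v$. Continue from $t=-T$ as above. *Q.E.D.*

**Proposition 1.** *For large $K$ and small $h$, equation (2) has solutions $Y_j$ on $D_j$, real on $\mathbb R$, with $Y_0-y_-\sim\mathrm{const}\cdot e^{\lambda t}$ at $-\infty$ and $Y_m(t)=\iota Y_0(-t)$. They satisfy*

$$|Y_j-y_0|\le Ch^2Q\ \text{ on }D_j,\qquad |Y_j-Y_{j-1}|\le Ch^2Q\mu\ \text{ on }R_j.\tag{6}$$

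*Proof.* Let $\beta=1-h^2/\sigma^2=O(h^2)$. By Lemma 1, $Y$ solves (2) if

$$X\equiv(1-\beta)Y+h^2J_Df(Y)\quad\text{satisfies}\quad X''=f(Y).\tag{7}$$

Write $Y=y_0+w$ and $X=y_0-\beta y_-+v$. Then (7) reads

$$w=v+E(w),\qquad v''-Vv=VE(w)+\mathcal N(w),\tag{8}$$

where

$$E(w)=\beta(y_0+w-y_-)-h^2J_Df(y_0+w),\qquad \mathcal N(w)=f(y_0+w)-f(y_0)-Vw .$$

Condition RV implies $|y_0|+|p_0|\le CQ$, so $|E(0)|\le Ch^2Q$. On $D_0$ more is true. There $e^{\lambda t}$ is an eigenfunction of $J_{D_0}$, and Lemma 1 gives $h^2\lambda^2J_{D_0}e^{\lambda t}=\beta e^{\lambda t}$. The terms in $e^{\lambda t}$ thus cancel, and $|E(0)|\le Ch^2Q_0$.

Consider the ball $|w|\le C_1h^2Q$, with $Q_0$ in place of $Q$ on $D_0$. By (5), $|V|\le C\rho^{-2}$, the Lipschitz constant of $E$ is at most $CK^{-2}$, and

$$|\mathcal N(w)-\mathcal N(\tilde w)|\le CC_1K^{-2}\rho^{-2}|w-\tilde w|.$$

Choose $C_1$ large and then $K$ large. By Lemma 2, (8) defines a contraction of the ball. On a bounded domain we may prescribe any real data $v(0),v'(0)=O(h^2)$.

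Solve first on $D_0$, with $K-1$ in place of $K$. A real time shift of size $O(h^2)$ preserves (7) and makes $X'(0)=0$ if $\iota=1$, or $X(0)=0$ if $\iota=-1$. This defines $Y_0,X_0$ on $D_0$, and reflection defines $Y_m,X_m$. Then $X_m$ and $X_0$ have the same value and derivative at $0$. Prescribe these same data for the remaining $X_j$. The first estimate in (6) follows.

For the second, put $d=Y_j-Y_{j-1}$, $v=X_j-X_{j-1}$ and $n=\sup_{R_j}|d|/(Q\mu)$. For $D=D_{j-1}$ or $D_j$, deform the paths of $J_D$ through the top and bottom vertices of $R_j$. The bound on $\kappa$ shows that $|(J_D-J_{R_j})g|\le CQ\mu$ on $R_j$ whenever $|g|\le Q$ on $D$. Subtracting the equations (7) therefore gives

$$|d-v|\le C(K^{-2}n+h^2)Q\mu,\qquad |v''-Vv|\le C(K^{-2}n+h^2)\rho^{-2}Q\mu .$$

Since $v(0)=v'(0)=0$, Lemma 2 yields $n\le C(K^{-2}n+h^2)$. Hence $n\le Ch^2$. *Q.E.D.*

From now on $K$ is fixed.

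## 4. Inner equation

Fix $j$, and put $\nu=\nu_j$, $t=t_j-ihx$, $P=p_0(t_j-ih)$ and $A=p_0'(t_j-ih)$. The shift $t\mapsto t+h$ becomes $x\mapsto x+i$. By RV,

$$p_0(t)/P\to x^{-\nu},\qquad p_0'(t)/A\to x^{-\nu-1},\qquad ihA/P\to\nu .$$

Define $u_h^\pm(x)$ by $Y_{j-1}=y_0-h^2Au_h^-$ and $Y_j=y_0-h^2Au_h^+$.

**Proposition 2.** *The functions $u_h^\pm$ converge locally uniformly in $\Pi^\pm=\{\operatorname{Re}x\pm k\operatorname{Im}x>K\}$. The limits $u^\pm$ are the unique solutions of size $O(|x|^{-\nu-1})$ of*

$$2u(x)-u(x+i)-u(x-i)+\int_{-1}^1\frac{(1-|r|)\,dr}{(x+ir)^{\nu+1}}=x^{-\nu-1}H_\nu\bigl(\nu x^{\nu-1}u(x)\bigr).\tag{9}$$

*Proof.* By (6) the families are normal, and every limit has the stated size. By (2) and (4), every limit satisfies (9).

Let $e_n$ be the difference of two such solutions at $x\pm in$. Then $e_n=O(n^{-\nu-1})$ and

$$|e_{n+1}-2e_n+e_{n-1}|\le(\nu(\nu+1)+o(1))\,n^{-2}|e_n| .$$

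Sum twice from infinity, using $\sum_{l>n}(l-n)l^{-\nu-3}\sim n^{-\nu-1}/((\nu+1)(\nu+2))$. For large $n_0$, the number $\sup_{n\ge n_0}n^{\nu+1}|e_n|$ is then at most $\nu/(\nu+2)+o(1)$ times itself. So $e_n=0$ for large $n$, and by (9) for all $n\ge0$. *Q.E.D.*

The uniqueness argument uses only one half-line $x\pm in$. Hence the values of $u^\pm$ do not depend on $f$, $\theta$ or $K$. It also gives $u^+(x)=\overline{u^-(\bar x)}$.

For $\nu>0$, equation (9) is a rewriting of $\Phi(z+1)-2\Phi(z)+\Phi(z-1)=\Phi^{(\nu+1)/(\nu-1)}$, with $e^\Phi$ on the right when $\nu=1$. For $\nu=0$ it is linear.

We can also determine the restriction which the existence of an inner limit imposes on an entire $f$. The following is an analogue of the convergence-of-types theorem of extreme value theory. It does not use RV.

**Proposition 3.** *Let $f$ be entire, and let $a(\sigma)\ne0$ and $b(\sigma)$ be continuous. Suppose that $T_\sigma(\phi)=\sigma^2f'(b+a\phi)$ converges locally uniformly in $\mathbb C$, as $\sigma\to0$, to a nonconstant $T_0$. Then either $f$ is a polynomial of degree $N\ge2$ and $T_0=c(\phi-\phi_0)^{N-1}$, or $f$ is transcendental and $T_0=ce^{\gamma\phi}$.*

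*Proof.* Let $L_\sigma(\phi)=b+a\phi$. The pairs $(L,q)$ with $T_0\circ L=qT_0$ form a closed subgroup $\Gamma$ of $\mathrm{Aff}(\mathbb C)\times\mathbb R_+$. We have

$$T_\sigma\circ L_\sigma^{-1}L_{\sigma'}=(\sigma/\sigma')^2\,T_{\sigma'} .$$

As $\sigma'$ decreases from $\sigma$ to $0$, the pair $(L_\sigma^{-1}L_{\sigma'},(\sigma/\sigma')^2)$ crosses the boundary of any compact neighbourhood of the identity. Letting $\sigma\to0$ produces an element of $\Gamma$ on that boundary. So $\Gamma$ is not discrete, and it contains a one-parameter subgroup. Differentiating gives $(c_1\phi+c_2)T_0'=c_3T_0$ with $(c_1,c_2,c_3)\neq0$. Thus $T_0$ is a power or an exponential. An exponential is not a limit of polynomials of bounded degree.

Suppose that $T_0=c(\phi-\phi_0)^n$, and adjust $b$ so that $\phi_0=0$. By Hurwitz's theorem, for small $\sigma$ the function $T_\sigma$ has exactly $n$ zeros in $|\phi|<2$, and they tend to $0$. By continuity they come from the same zeros of $f'$ for all small $\sigma$. If $y_1$ is one of these, then $\sigma^2f'(y_1+a\phi)\to c\phi^n$. The minimum of $|f'|$ on $|y-y_1|=|a(\sigma)|$ therefore tends to infinity. These circles fill a neighbourhood of $\infty$, so $f'$ is a polynomial, and it has $n$ zeros. *Q.E.D.*

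Differentiating condition B of [6] gives this hypothesis with $a=\sigma^{-r}$, whenever the limit in B is nonlinear. For a polynomial one gets $r=2/(N-1)$. The restriction to $N=2,3$ in [6] thus comes only from requiring $r$ to be an integer.

## 5. Linearized inner equation

Put $U=u^+-u^-$ and $\psi=x^{-\nu}-\nu(u^-)'$. The function $\psi=\lim Y_{j-1}'/P$ solves the linearization of (9) at $u^-$, and $U$ solves it up to quadratic terms. Define

$$\mathcal W(x)=\psi(x)U(x+i)-\psi(x+i)U(x),\qquad \Theta_L=\int_0^1e^{2\pi(L+ir)}\mathcal W(L+ir)\,dr .$$

The constant in the Theorem is $\Theta(\nu)=\lim_{L\to\infty}\Theta_L$. The existence of this limit is part of the next proof.

*Proof of (3).* Let $d_j=Y_j-Y_{j-1}$, $\Omega_j=W[Y_{j-1}',d_j]$, $\epsilon=e^{-2\pi\tau/h}$ and $M=M_j(h)=iAP$. By RV, $|M|\to\infty$. Equation (2) gives

$$\Omega_j(t)-\Omega_j(t-h)=\sigma Y_{j-1}'\bigl[f(Y_j)-f(Y_{j-1})-f'(Y_{j-1})d_j\bigr](t).$$

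Put $B=(|p_0|+\rho Q)Q$. At distance at least $3h$ from $\partial R_j$, (5) and (6) imply

$$|\Omega_j|\le ChB\mu,\qquad |\Omega_j(t+h)-\Omega_j(t)|\le ChB\mu^2.\tag{10}$$

Consider the Fourier coefficient

$$I(t)=\frac1h\int_t^{t+h}\Omega_j(s)e^{2\pi i(s-t_j)/h}ds .$$

By (10), $|I'|\le CBe^{-\pi\operatorname{Re}x}$ for $\operatorname{Im}t\ge0$. Move $t$ from $t_j-ihL$ down to height $\tau/2$, and then horizontally to $t^*=(i\tau-h)/2$. On this path $B\le C|M|$ by RV. Thus, for fixed large $L$ and small $h$,

$$|I(t^*)-I(t_j-ihL)|\le Ch|M|e^{-\pi L},$$

with $C$ independent of $L$. By Proposition 2, $I(t_j-ihL)/(ihM)\to\Theta_L$. So every limit point of $I(t^*)/(ihM)$ lies within $Ce^{-\pi L}$ of $\Theta_L$, for every large $L$. Therefore $\Theta(\nu)$ exists and

$$I(t^*)=ihM\bigl(\Theta(\nu)+o(1)\bigr).$$

Next use Cauchy's formula on the rectangle $|\operatorname{Re}t|\le h/2$, $|\operatorname{Im}t|\le\tau/2$:

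$$\Omega_j'(0)=\frac1{2\pi i}\oint\frac{(\pi/h)^2\,\Omega_j(t)}{\sin^2(\pi t/h)}\,dt .$$

By (10), the two vertical sides together contribute $O(h^{-2}\epsilon^{5/4})$. On the top side, $\sin^{-2}(\pi t/h)=-4e^{2\pi it/h}+O(\epsilon)$ and $\Omega_j=O(\epsilon^{3/8})$. The bottom side gives the conjugate contribution. Hence

$$\Omega_j'(0)=4\pi\operatorname{Re}\bigl[(\Theta(\nu_j)+o(1))M_j(h)e^{2\pi it_j/h}\bigr].\tag{11}$$

It remains to relate these numbers to $\omega$. For $t=O(h)$, all the $d_j$ and their sum $d=Y_m-Y_0$ are $O(h^2\epsilon^{3/4})$. If $\iota=1$, let $s_0$ be the zero near $0$ of $(Y_0(t+h)-Y_0(t-h))/2h$. If $\iota=-1$, let it be the zero near $0$ of $Y_0$. These functions converge to $p_0$ and $y_0$ respectively, which have a simple zero at $0$. Their values at $0$ are $-d(h)/2h$ and $-d(0)/2$. Thus $s_0=O(\epsilon^{3/4})$.

The functions $y^u(t)=Y_0(t+s_0)$ and $y^s(t)=Y_m(t-s_0)$ agree at $t=0$ and $t=h$, so they are the solutions of Sec. 2. Since $y^s-y^u=d-2s_0Y_0'+O(h^{-C}\epsilon^{3/2})$, we have

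$$W[(y^u)',y^s-y^u]=\sum_j\Omega_j+O(h^{-C}\epsilon^{3/2})\qquad(|t|\le h).$$

The derivative of the left side at $0$ is $\omega$.

The symmetry of $u^\pm$ gives $\overline{\mathcal W(\bar x-i)}=\mathcal W(x)+O(e^{-3\pi\operatorname{Re}x})$ on horizontal half-strips, so $\Theta$ is real. The singularities $t_j$ and $-\bar t_j$ give conjugate terms, so $\operatorname{Re}$ may be dropped after summing (11). Finally, $1/h-1/\sigma\to0$ and $M_j(h)/M_j(\sigma)\to1$. *Q.E.D.*

*The values at $\nu=0$ and $\nu=1$.* For $\nu=0$ we have $\psi=1$. Summing (9) over $x+in$ gives

$$\mathcal W=\sum_{n\in\mathbb Z}\Bigl(\frac1{x+in}-\int_{-1}^1\frac{(1-|r|)\,dr}{x+in+ir}\Bigr)=\pi\coth\pi x-\pi .$$

Hence $\Theta(0)=2\pi$.

For $f=-\sin y$ we have $p_0=2/\cosh t$, $\nu=1$ and $M_1\sim4\sigma^{-3}$. In our normalization, Gelfreich's theorem [2] states that $|\omega|\sim4\pi\omega_0\sigma^{-3}e^{-\pi^2/\sigma}$. Comparison with (3) gives $|\Theta(1)|=\omega_0/4$.

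*Proof that $\Theta(\nu)\neq0$ in the listed cases.* We use positivity of the formal solution, an idea applied to particular maps in [12, 13, 3]. Let $\nu>0$ and suppose that $\Theta(\nu)=0$.

We need one elementary fact. Let $g$ be holomorphic and tend to $0$ as $\operatorname{Re}x\to+\infty$ in horizontal half-strips. Suppose that $g(x+i)-g(x)=O(e^{-\gamma x})$ with $2\pi<\gamma<4\pi$. Then

$$g=g_1e^{-2\pi x}+O(e^{-\gamma x}),\qquad g_1=\lim_{L\to\infty}\int_0^1e^{2\pi(L+ir)}g(L+ir)\,dr .$$

To see this, apply Cauchy's formula with kernel $2\pi e^{2\pi(\xi-x)}/(1-e^{-2\pi(\xi-x)})$ on the rectangle $R\le\operatorname{Re}\xi\le L$, $|\operatorname{Im}(\xi-x)|\le1/2$. The right side tends to $g_1e^{-2\pi x}$, the horizontal sides give $O(e^{-\gamma x})$, and the left side gives $O(e^{-4\pi x})$.

By the limit of (10), this fact applies to $\mathcal W$ with $\gamma=3\pi$. So $\mathcal W=O(e^{-3\pi x})$. It then applies to $U/\psi$, whose difference is $\mathcal W/(\psi(x)\psi(x+i))$. Thus $U=O(x^{-\nu}e^{-2\pi x})$.

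The equation for $q^\pm=x^{\nu-1}u^\pm$ is invariant under $x\mapsto-x$. By uniqueness, $q^-(x)=q^+(-x)$ near the negative imaginary axis. These functions therefore form one even function $q=O(x^{-2})$, holomorphic for $|x|>R$ off the real axis. Its jump on the positive axis is $x^{\nu-1}U$. Cauchy's formula in the variable $x^2$ gives $q\sim\sum_{n\ge1}q_nx^{-2n}$ away from the real axis, with

$$|q_n|\le CR^{2n}+C\int_R^\infty x^{2n+\nu-2}|U|\,dx\le C\,\Gamma(2n-1)(2\pi)^{-2n}.\tag{12}$$

On the other hand, write the right side of (9) as $\sum_{n\ge0}F_nx^{-\nu-1-2n}$, with $F_0=1$. The Taylor coefficients of $H_\nu$ are $\prod_{l=0}^{n-1}(\nu+1-l(\nu-1))/n!$, which are nonnegative in the listed cases. So $F_n-\nu(\nu+1)q_n$ is a polynomial in $q_1,\dots,q_{n-1}$ with nonnegative coefficients. Apply to (9) the formal operator

$$\frac{\partial_x^2}{2-2\cos\partial_x}=1+\sum_{l\ge1}c_l\partial_x^{2l},\qquad c_l=\frac{2(2l-1)}{(2\pi)^{2l}}\sum_{r\ge1}r^{-2l}.$$

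This gives

$$(2n+\nu-1)(2n+\nu)q_n=F_n+\sum_{l=1}^nc_lF_{n-l}\frac{\Gamma(2n+\nu+1)}{\Gamma(2n-2l+\nu+1)} .$$

By induction all $q_n$ are positive. The term $l=n$ alone gives $q_n\ge c_n\Gamma(2n+\nu-1)/\Gamma(\nu+1)$, which contradicts (12) for large $n$. This completes the proof of the Theorem. *Q.E.D.*

## 6. Maps satisfying the condition

None of the following statements assumes anything about complex singularities.

**Corollary 1.** *Let $f$ be the derivative of a real rational function, and let $y_0$ be any separatrix as in Sec. 2. Then RV holds. With $\nu=\max\nu_j$, there are constants $C_j\ne0$ such that*

$$\omega=\sigma^{-2\nu-1}e^{-2\pi\tau/\sigma}\Bigl(\sum_{\nu_j=\nu}C_je^{2\pi ia_j/\sigma}+o(1)\Bigr).$$

*Proof.* Here $p_0^2$ is a rational function of $y_0$. By Painlevé's theorem [14], the finite singularities of a solution of an autonomous first-order algebraic equation are algebraic. Those on $\operatorname{Im}t=\tau$ are thus isolated. They lie in $|\operatorname{Re}t|\le T$, so they are finite in number.

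At each of them $y_0$ has a convergent Puiseux series, and the energy relation leaves two possibilities.

- $y_0-y_c\sim c(t-t_j)^{2/(n+1)}$, where $y_c$ is a pole of $f$ of order $n\ge2$. Then $\nu_j=(n-1)/(n+1)$.
- $y_0\sim c(t-t_j)^{-2/(N-1)}$, where $f$ grows like $y^N$, $N\ge2$. Then $\nu_j=(N+1)/(N-1)$.

In both cases RV holds, $\Theta(\nu_j)\ne0$, and $\sigma^{2\nu_j+1}M_j$ has a nonzero limit. *Q.E.D.*

The frequencies $a_j$ are distinct, so the sum never vanishes identically. For polynomials this is the form of the law observed in [8].

**Corollary 2.** *Let $f(y)=y-g(y)$, where $g=\sum_{n\ge2}g_ny^n$ is transcendental entire, $g_n\ge0$, and $gg''/g'^2\to1$ as $y\to+\infty$. Put $G=\int_0^yg$. Define $y_*,y_\sigma>0$ by $2G(y_*)=y_*^2$ and $\sigma^2g'(y_\sigma)=1$. Then the positive homoclinic loop satisfies*

$$|\omega|\sim\frac{4\pi\omega_0}{\sigma^3}\Bigl(\frac{g(y_\sigma)}{g'(y_\sigma)}\Bigr)^2e^{-2\pi\tau/\sigma},\qquad \tau=\int_{y_*}^\infty\frac{dy}{\sqrt{2G-y^2}} .$$

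*Proof.* We first locate the singularities. For $n\ge1$,

$$(n^2-\partial_t^2)\,y_0^n=ny_0^{n-1}g(y_0)+2n(n-1)y_0^{n-2}G(y_0).$$

The right side is a nonzero combination of higher powers of $y_0$ with nonnegative coefficients. For fixed $\xi$, the integral $\int y_0^n\cos\xi t\,dt$ is positive for all large $n$, because $y_0^n$ concentrates at $t=0$. By downward induction it is positive for $n=1$. Thus $y_0$ has a positive Fourier transform.

The function $\chi(s)=y_0(is)$ satisfies $\chi'^2=2G(\chi)-\chi^2$ and blows up at the stated $\tau$. An analytic characteristic function is holomorphic, and given by its Fourier integral, in the strip bounded by its first singularities on the imaginary axis [15, Theorem 7.1.1]. So $y_0$ is holomorphic for $|\operatorname{Im}t|<\tau$.

For real $a\ne0$, the Fourier integral also gives $|y_0(a+is)|\le\chi(s)-c$ on $0\le s<\tau$, with some $c>0$. Moreover $|p_0|^2\le2G(|y_0|)+|y_0|^2$. For large $\chi=\chi(s)$,

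$$\int_{\chi-c}^\infty\frac{dy}{\sqrt{2G+y^2}}-\int_\chi^\infty\frac{dy}{\sqrt{2G-y^2}}\ \ge\ \frac{c}{\sqrt{3G(\chi)}}-\frac{C}{\sqrt{G(\chi)}}\int_\chi^\infty\frac{y^2\,dy}{G}>0 .$$

The first integral is a lower bound for the time $|y_0(a+is)|$ needs to reach infinity. The second equals $\tau-s$. Hence $y_0$ and $p_0$ stay bounded, and $a+i\tau$ is a regular point.

Now consider the point $i\tau$. Let $\alpha=g/g'$. The hypothesis, which is von Mises' condition, says that $\alpha'\to0$. Hence $g(y+\alpha(y)\zeta)/g(y)\to e^\zeta$ for real $\zeta$. Since $|g(y+\alpha\zeta)|\le g(y+\alpha|\zeta|)$, Vitali's theorem extends this to complex $\zeta$.

At $\chi=\chi(\tau-\eta)$, l'Hôpital's rule gives $G\sim\alpha g$ and $\eta\sim\sqrt{2\alpha/g}$ as $\eta\to0$. So $Z(x)=(y_0(i\tau-i\eta x)-\chi)/\alpha(\chi)$ satisfies

$$Z(1)=0,\qquad Z'(1)\to-2,\qquad Z''=2e^Z+o(1)\quad\text{for bounded }Z .$$

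By continuous dependence, $Z$ extends to $1/2\le|x|\le2$, $|\arg x|\le3\pi/4$, and converges there to $-2\log x$. This proves RV with $\nu=1$.

Taking $\eta=\sigma$ gives $M_1\sim-4\alpha(\chi)^2\sigma^{-3}$ and $\sigma^2g'(\chi)\to2$. Therefore $y_\sigma=\chi+O(\alpha(\chi))$ and $\alpha(y_\sigma)\sim\alpha(\chi)$. Now apply (3). *Q.E.D.*

For example, $f=y+1-e^{y^2}$ gives

$$|\omega|\sim\frac{\pi\omega_0}{2\sigma^3\log(1/\sigma)}\,e^{-2\pi\tau/\sigma}.$$

Forces of infinite order, such as the one with $g=\exp(e^y)-e-ey$, are also covered.

**Corollary 3.** *Let $f(y)=\gamma y/(1+y^2)-y$ with $\gamma>1$, and let $\lambda=\sqrt{\gamma-1}$. There is a number $a>\pi/2$ such that*

$$\omega=-\frac{8\pi^2\gamma}{\sigma}\,e^{-\pi^2/(\lambda\sigma)}\Bigl(\cos\frac{2\pi a}{\sigma}+o(1)\Bigr).$$

*Consequently, homoclinic tangencies occur along a sequence $\sigma_n$ with $4a/\sigma_n=2n-1+o(1)$.*

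*Proof.* The singularities were located in [10]. We derive the form needed here. We have

$$p_0^2=y_0^2\,b(y_0^2),\qquad b(w)=\gamma\int_0^1\frac{dr}{1+rw}-1 .$$

On the strip $0<\operatorname{Im}\ell<\pi/2$, define $t(\ell)$ by $t'=b(e^{2\ell})^{-1/2}$ and $t(\log y_0(0))=0$. Here $\operatorname{Im}b<0$, so $0<\arg t'<\pi/2$ and $t(\ell)$ is univalent.

The lower edge of the strip is mapped onto the negative real and positive imaginary half-axes. The left half of the upper edge is mapped onto a horizontal half-line at height $\tau=\pi/(2\lambda)$, ending at $t_1=t(i\pi/2)=-a+i\tau$. The right half is mapped onto a curve rising to the right from $t_1$. On this curve $\operatorname{Re}t\to-\pi/2$, because $b\to-1$. Hence $a>\pi/2$.

The image therefore contains the half-strip $\operatorname{Re}t<0$, $0<\operatorname{Im}t<\tau$, where $y_0=e^{\ell(t)}$. At every boundary point of this half-strip except $t_1$, both $y_0$ and $p_0$ have finite limits, with $y_0\ne\pm i$. By symmetry, the only singularities on $\operatorname{Im}t=\tau$ are $\pm a+i\tau$.

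As $t\to t_1$ from below, $y_0\to i$ and $p_0^2=\gamma\log(y_0-i)+O(1)$. Integrating $dy/p_0$ gives $t-t_1\sim(y_0-i)/p_0$. So the function

$$Z(x)=\frac{y_0(t_1-i\eta x)-i}{y_0(t_1-i\eta)-i}$$

satisfies $Z(1)=1$, $Z'(1)\to1$ and $Z''=o(1)/Z$ as $\eta\to0$. As in Corollary 2, $Z\to x$ on an annular sector. Since $p_0'=f(y_0)$ and $f$ has a simple pole at $i$, RV holds with $\nu=0$.

The residue of $f$ at $i$ is $\gamma/2$, so $M_1\sim M_2\sim-\gamma/(2\sigma)$. Insert this and $\Theta(0)=2\pi$ in (3). The tangencies follow from the sign changes of the continuous function $\omega(\sigma)$. *Q.E.D.*

These tangencies are a counterpart of the sequence of transparent points conjectured in [10].

## 7. Conclusion

For the maps (1) we have obtained the following results.

- A nonlinear scaling limit of an entire force is a power or an exponential. Powers occur only for polynomials.
- Integrality of the index is not needed. Under RV, the splitting is given by (3), with one universal constant for each index.
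- The formula holds, with nonzero constants, for all rational potentials, for the entire forces of Corollary 2, and for the saturable force.

Formula (3) gives the leading order without a rate, and it does not decide transversality at parameter values where its leading terms cancel. For forces outside Sec. 6, including general rational forces with nonzero residues, RV still has to be checked.
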